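# Quadratic estimates for the parabolic Dirac operator without stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central theorem of Auscher, Egert and Nyström on parabolic boundary value problems: the quadratic estimate for the parabolic Dirac operator, for systems with complex coefficients that are merely measurable in space and time. A telescoping trace inequality replaces the stopping-time argument from the solution of the Kato problem. One weighted $L^2$ inequality handles the non-local time derivatives. We also deduce the parabolic Kato square root estimate and the non-tangential maximal estimates.

## 1. The theorem, earlier proofs, and what is new

### 1.1 Statement

Fix $n,m\ge1$ and let $N=m(n+2)$. Write $z=(x,t)\in\mathbb R^n\times\mathbb R$ and $\mathcal H=L^2(\mathbb R^{n+1};\mathbb C^N)$. Vectors are split as $(f_\perp,f_\parallel,f_\theta)\in\mathbb C^m\times\mathbb C^{mn}\times\mathbb C^m$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $(\cdot,\cdot)$ for the inner product of $\mathbb C^N$.

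Let $(\xi,\tau)$ be the Fourier variables, and let $D^{1/2}$ and $H$ have symbols $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$. Define
$$
P=\begin{bmatrix}0&\operatorname{div}_x&-D^{1/2}\\-\nabla_x&0&0\\-HD^{1/2}&0&0\end{bmatrix},
\qquad M=\begin{bmatrix}B&0\\0&I_m\end{bmatrix},
\qquad \mathcal X=\overline{\operatorname{ran}P}.
$$
The Fourier multiplier $P$ has its maximal domain in $\mathcal H$. The measurable matrix $B(x,t)$ acts on $g=(g_\perp,g_\parallel)$ and satisfies, for some $\kappa,\Lambda>0$,
$$
\|B\|_\infty\le\Lambda,\qquad \operatorname{Re}\langle Bg,g\rangle\ge\kappa\|g\|^2\quad\text{for all }g\in L^2\text{ with }\operatorname{curl}_xg_\parallel=0. \tag{1}
$$
Implicit constants depend only on $n,m,\kappa,\Lambda$.

This covers all the equations and systems in [AEN, Theorem 2.3 and §14.1]. There the coefficients $A$ satisfy (1), so $A_{\perp\perp}$ is boundedly invertible. The matrix $B=\hat A$ sends $f=((Ag)_\perp,g_\parallel)$ to $(g_\perp,(Ag)_\parallel)$. It satisfies (1), with new constants, because $\operatorname{Re}\langle Bf,f\rangle=\operatorname{Re}\langle Ag,g\rangle$.

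For $0<\omega<\pi/2$, let $S_\omega$ be the open double sector of half-angle $\omega$ around the real axis. A closed operator $\mathsf T$ is *bisectorial of angle $\omega$* if its spectrum lies in $\overline{S_\omega}$ and $\zeta(\zeta-\mathsf T)^{-1}$ is uniformly bounded outside $\overline{S_\mu}$ for each $\mu\in(\omega,\pi/2)$.

**Theorem A** ([AEN, Theorem 2.3]). *The operators $PM$ and $MP$ are bisectorial of an angle $\omega=\omega(\kappa,\Lambda)$, with $\operatorname{ran}(PM)=\operatorname{ran}P$ and $\overline{\operatorname{ran}(MP)}=M\mathcal X$. For $\mathsf T\in\{PM,MP\}$,*
$$
\int_0^\infty\|\lambda\mathsf T(1+\lambda^2\mathsf T^2)^{-1}h\|^2\,\frac{d\lambda}{\lambda}\simeq\|h\|^2\qquad(h\in\overline{\operatorname{ran}\mathsf T}). \tag{2}
$$
*In particular, $\mathsf T$ has a bounded $H^\infty(S_\mu)$ calculus on $\overline{\operatorname{ran}\mathsf T}$ for every $\mu\in(\omega,\pi/2)$.*

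The boundary value theory of [AEN] rests on this theorem. In Section 6 we deduce the parabolic Kato estimate and the non-tangential maximal estimates [AEN, Theorems 2.6, 2.12 and 2.13]. We do not revisit the applications to boundary value problems.

### 1.2 Earlier proofs

The elliptic Kato problem was solved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian [AHLMT]. Its first order version is due to Axelsson, Keith and McIntosh [AKM], with a streamlined proof in [AAM]. Nyström [N1] treated parabolic operators with time-independent coefficients.

The only proof of Theorem A that I know is the original one. For the parabolic Kato estimate, which comes from the special case $B=\operatorname{diag}(I,A_0)$, the simplest proof I know is that of Ataei, Egert and Nyström [AtEN]. Their second order argument avoids non-local off-diagonal estimates. It also allows $A_2$ weights, which we do not consider, but it does not give Theorem A.

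Both proofs use off-diagonal estimates and Littlewood–Paley smoothing, and both end with the $T(b)$ procedure of [AHLMT]. That procedure covers a space of matrices by narrow cones, runs a stopping time for each cone, and iterates over the stopping cubes. Stopping times are also used in the matrix-weighted $T(b)$ theorem [R2] and in the recent solution of the kinetic Kato problem [N2].

### 1.3 What is new

The theorems are known. The contribution is the proof, which compares with the original as follows.

| Step | In [AEN] | Here |
|---|---|---|
| Carleson estimate | Cones, stopping time and iteration, quoted from [AAM] | A telescoping sum (Lemma 1) |
| Localising resolvents | Mixed-norm multipliers, interpolation, Šneĭberg's theorem, estimates on stretched annuli | One weighted $L^2$ bound (Lemma 3) |
| Principal part | Two smoothing operators, a fractional Poincaré inequality, a quoted dyadic square function estimate | Plancherel's theorem (Proposition 4) |
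| Test functions | An explicit two-parameter construction inverting $HD^{1/2}$ | A resolvent applied to a projected indicator function (Lemma 5) |
| Non-tangential estimates | Non-local reverse Hölder inequalities | Proposition 4 again |

The main novelty is the proof of Lemma 1, which I have not found in the literature. It and Proposition 4 also simplify the proof of the Kato estimate in [AtEN], since no cones, stopping cubes, annuli or smoothing operators remain.

The overall scheme of principal part, Carleson embedding and resolvent test functions is that of [AHLMT, AKM, AAM]. The matrices in Lemma 1 are modelled on the subadditive quantities of quantitative homogenization [ArKM], and the telescoping is in the spirit of Bellman functions [NTV]. Section 3 follows [AEN, §4] and uses Kaplan's hidden coercivity [K]. Conjugating by a weight is a classical device; see [D].

### 1.4 Background used

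Besides elementary Fourier analysis, the dyadic and Hardy–Littlewood maximal theorems, and Lebesgue differentiation, we use two abstract facts. They hold for every bisectorial operator $\mathsf T$ on a Hilbert space [Mc, ADM]; see also [AKM, §2].

**(F1)** The operator $\mathsf T$ is densely defined, and $\mathsf T^*$ is bisectorial of the same angle. The space splits as $\ker\mathsf T\oplus\overline{\operatorname{ran}\mathsf T}$. The operators $(1+\lambda^2\mathsf T^2)^{-1}$ converge strongly to $I$ as $\lambda\to0$, and to the projection onto $\ker\mathsf T$ as $\lambda\to\infty$.

**(F2)** (McIntosh.) Suppose that (2) holds. Then $\mathsf T$ has a bounded $H^\infty(S_\mu)$ calculus on $\overline{\operatorname{ran}\mathsf T}$ for each $\mu\in(\omega,\pi/2)$. The operator $[\mathsf T]=\sqrt{\mathsf T^2}$ has the same domain as $\mathsf T$, and $\|[\mathsf T]f\|\simeq\|\mathsf Tf\|$. Moreover, $\int_0^\infty\|\psi(\lambda\mathsf T)h\|^2\,d\lambda/\lambda\le C_\psi\|h\|^2$ whenever $\psi$ is holomorphic on $S_\mu$ and $|\psi(\zeta)|\le C\min(|\zeta|,|\zeta|^{-1})$.

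## 2. A local $T(b)$ lemma by telescoping

Let $\mathcal D_k$ be the standard tiling of $\mathbb R^{n+1}$ by translates of $[0,2^k)^n\times[0,4^k)$. A *cube* is a member of some $\mathcal D_k$, $k\in\mathbb Z$, and its *children* are its subcubes in $\mathcal D_{k-1}$. Write $f_Q$ for the mean of $f$ on $Q$, and $E_kf=\sum_{Q\in\mathcal D_k}f_Q1_Q$.

**Lemma 1.** *For each cube $J$, let $\Gamma_J$ be a positive semidefinite $N\times N$ matrix. For $f\in L^2(Q;\mathbb C^N)$ put*
$$
\mathcal E_Q(f)=\int_Q|f|^2+\sum_{J\subseteq Q}|J|\,(\Gamma_Jf_J,f_J).
$$
*Suppose that for every cube $Q$ and every unit vector $e\in\mathbb C^N$ there is $b\in L^2(Q;\mathbb C^N)$ with $(b_Q,e)=1$ and $\mathcal E_Q(b)\le K|Q|$. Then, for all cubes $Q$ and all $f\in\mathcal H$,*
$$
\sum_{J\subseteq Q}|J|\operatorname{tr}\Gamma_J\le NK^2|Q|,
\qquad
\sum_J|J|\,(\Gamma_Jf_J,f_J)\le4NK^2\|f\|^2. \tag{3}
$$

*Proof.* Replacing some of the $\Gamma_J$ by zero preserves the hypothesis. By monotone convergence we may therefore assume that only finitely many are non-zero. Then $\mathcal E_Q^{1/2}$ is an equivalent Hilbert norm on $L^2(Q;\mathbb C^N)$.

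For $e\in\mathbb C^N$, let $u=u^{Q,e}$ represent the functional $f\mapsto|Q|(f_Q,e)$ in this Hilbert space. It depends linearly on $e$, so $G_Qe:=u_Q$ defines a matrix $G_Q$. Completing the square gives
$$
\Phi_{Q,e}(f):=2|Q|\operatorname{Re}(f_Q,e)-\mathcal E_Q(f)=\mathcal E_Q(u)-\mathcal E_Q(f-u).
$$
Hence
$$
\max_f\Phi_{Q,e}(f)=\Phi_{Q,e}(u)=\mathcal E_Q(u)=|Q|\,(G_Qe,e).
$$
In particular, $G_Q$ is Hermitian. For $|e|=1$, the bound $\mathcal E_Q(f)\ge|Q||f_Q|^2$ gives $\Phi_{Q,e}\le|Q|$, while the hypothesis gives $\Phi_{Q,e}(b/K)\ge|Q|/K$. Thus
$$
K^{-1}I\le G_Q\le I. \tag{4}
$$

Now use the restrictions of $u$ as competitors on the children $Q'$ of $Q$. The only term of $\mathcal E_Q$ that the children do not see is the one with $J=Q$. Since $u_Q=G_Qe$, we get
$$
\sum_{Q'}|Q'|\,(G_{Q'}e,e)\ \ge\ \sum_{Q'}\Phi_{Q',e}(u|_{Q'})\ =\ |Q|\,(G_Qe,e)+|Q|\,(\Gamma_QG_Qe,G_Qe).
$$
Sum over an orthonormal basis of vectors $e$. By (4), $\operatorname{tr}(G_Q\Gamma_QG_Q)=\operatorname{tr}(\Gamma_QG_Q^2)\ge K^{-2}\operatorname{tr}\Gamma_Q$. Therefore
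$$
K^{-2}|Q|\operatorname{tr}\Gamma_Q\ \le\ \sum_{Q'}|Q'|\operatorname{tr}G_{Q'}-|Q|\operatorname{tr}G_Q .
$$
Sum this inequality over a cube and any finite number of generations of its subcubes. The right side telescopes, and $0\le\operatorname{tr}G_J\le N$. This proves the first estimate in (3).

The second estimate is Carleson's embedding, whose proof we recall. Let $f^*(z)=\sup_{J\ni z}|f_J|$. The maximal cubes with $|f_J|>s$ partition $\{f^*>s\}$. Applying the first estimate to each of them gives
$$
\sum_J|J|\,|f_J|^2\operatorname{tr}\Gamma_J=\int_0^\infty2s\sum_{|f_J|>s}|J|\operatorname{tr}\Gamma_J\,ds\le NK^2\|f^*\|^2\le4NK^2\|f\|^2 .
$$
Since $(\Gamma_Jf_J,f_J)\le|f_J|^2\operatorname{tr}\Gamma_J$, we are done. ∎

## 3. Resolvents

From now on $T=PM$, and $\Pi$ is the orthogonal projection onto $\mathcal X$. Let $\widetilde M(x,t)=M(x,-t)^*$, which is again of the form described in (1).

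**Lemma 2.**

1. *$T$ is bisectorial, $\operatorname{ran}T=\operatorname{ran}P$, and $P=TZ$ for an operator $Z$ with $\|Z\|\lesssim1$.*
2. *$\|Mf\|\simeq\|f\|$ on $\mathcal X$, and $MP$ is bisectorial with $\overline{\operatorname{ran}(MP)}=M\mathcal X$.*
3. *The adjoints of $MP$ and $PM$ are unitarily equivalent to $P\widetilde M$ and $\widetilde MP$, respectively.*

*The angle and the resolvent bounds depend only on $\kappa$ and $\Lambda$.*

*Proof.* Define $\delta\in(0,\pi/2)$ by $\tan\delta=\kappa/(1+\Lambda)$, and put $c=\sin\delta$. Since $H^*=-H$ and $H^2=-I$, the operators $e^{\pm\delta H}=\cos\delta\pm H\sin\delta$ are unitary. Set
$$
U=\operatorname{diag}(e^{\delta H},e^{-\delta H},He^{-\delta H}),\qquad S=PU^*,\qquad C=UM.
$$
Then $T=SC$ and $\operatorname{ran}S=\operatorname{ran}P$. The symbol of $S$ is Hermitian, so $S$ is self-adjoint. If $f=(g,f_\theta)\in\mathcal X$, then $g_\parallel$ is curl-free, and (1) gives
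$$
\operatorname{Re}\langle Cf,f\rangle\ge(\kappa\cos\delta-\Lambda\sin\delta)\|g\|^2+\sin\delta\,\|f_\theta\|^2=c\|f\|^2 .
$$
Hence $\|Mf\|\ge c\|f\|$ on $\mathcal X$, and $C_0=\Pi C|_{\mathcal X}$ is invertible on $\mathcal X$.

Let $S_0$ be the self-adjoint restriction of $S$ to $\mathcal X$, and let $T_0=S_0C_0$. The operator $\pi=C_0^{-1}\Pi C$ is a bounded projection onto $\mathcal X$, and $T=T_0\pi$. So $T=T_0\oplus0$ on $\mathcal X\oplus\ker\pi$, and $\operatorname{ran}T=\operatorname{ran}P$. Also $P=TZ$ with $Z=C_0^{-1}\Pi U$.

Let $\omega=\arccos(c/(1+\Lambda))$. For $u\in\operatorname{dom}T_0$, the number $\langle T_0u,C_0u\rangle$ is real. The number $\langle u,C_0u\rangle$ lies in $\overline{S_\omega}$ and has modulus at least $c\|u\|^2$. Thus
$$
(1+\Lambda)\|(\zeta-T_0)u\|\,\|u\|\ge|\operatorname{Im}(\zeta\langle u,C_0u\rangle)|\ge c\operatorname{dist}(\zeta,S_\omega)\|u\|^2 .
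$$
The same bound holds for $S_0C_0^*$, which is similar to $T_0^*=C_0^*S_0$. For $\zeta\notin\overline{S_\omega}$, the closed operator $\zeta-T_0$ is therefore bounded below and has dense range. This proves part 1.

Since $M$ is bounded below on $\mathcal X$, the operator $MP$ is closed and $\overline{\operatorname{ran}(MP)}=M\mathcal X$. Let $W$ be time reversal followed by $\operatorname{diag}(I,I,H)$. This operator is unitary. Time reversal anticommutes with $H$, so $W^*P^*W=P$ and $W^*M^*W=\widetilde M$. Hence
$$
(MP)^*=P^*M^*=W(P\widetilde M)W^*.
$$
By part 1 and (F1), $MP$ is bisectorial. Exchanging $M$ with $\widetilde M$ and taking adjoints gives the remaining claim. ∎

For real $\lambda$ put
$$
R_\lambda=(1+i\lambda T)^{-1},\qquad \Theta_\lambda=\lambda T(1+\lambda^2T^2)^{-1}=\lambda TR_\lambda R_{-\lambda}=\frac{R_{-\lambda}-R_\lambda}{2i}.
$$
The operators $R_\lambda$ and $i\lambda TR_\lambda=I-R_\lambda$ are uniformly bounded, and $R_\lambda$ preserves $\mathcal X$. For $\mu>0$, the resolvent identity can be written as
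$$
R_\lambda-R_{\lambda'}=i\,\frac{\lambda'-\lambda}{\mu}\,\big[(1+i\mu T)R_\lambda\big]\big[(1-i\mu T)R_{\lambda'}\big]\Theta_\mu .
$$
Consequently,
$$
\|(R_\lambda-R_{\lambda'})h\|\lesssim\|\Theta_{2^k}h\|\qquad\text{if }|\lambda|,|\lambda'|\in[2^k,2^{k+1}]. \tag{5}
$$

**Scaling.** The substitution $(x,t)\mapsto z_0+(rx,r^2t)$ preserves $\mathcal X$. It conjugates $rPM$ to $PM'$, where $M'$ satisfies (1) with the same constants. Statements about a single scale or cube therefore need only be proved at unit scale.

## 4. The principal part of the resolvent

For $a\ge1$ let
$$
w(t)=(a+|t|)^{-3/4},\qquad\rho(x,t)=e^{-|x|/a}\,w(t).
$$
This weight decays fast enough to be square integrable, and slowly enough to almost commute with $D^{1/2}$.

**Lemma 3.** *There is $a=a(n,m,\kappa,\Lambda)$ such that*
$$
\|\rho(\cdot-y)R_{\pm1}f\|\lesssim\|\rho(\cdot-y)f\|\qquad(f\in\mathcal H,\ y\in\mathbb R^{n+1}).
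$$

*Proof.* By translation we may take $y=0$. For $g\in W^{1,2}(\mathbb R)$, taking Fourier transforms gives the classical formula
$$
D^{1/2}g(t)=\frac1{\sqrt{8\pi}}\int_{\mathbb R}\frac{g(t)-g(s)}{|t-s|^{3/2}}\,ds.
$$
The formula for $HD^{1/2}$ has the additional factor $\operatorname{sgn}(t-s)$. Moreover,
$$
|w(t)-w(s)|=w(t)w(s)\,\big|(a+|t|)^{3/4}-(a+|s|)^{3/4}\big|\le w(t)w(s)\min\big(|t-s|,|t-s|^{3/4}\big).
$$
So both $[D^{1/2},w]g$ and $[HD^{1/2},w]g$ are bounded pointwise by $w\cdot(\phi*|wg|)$, where
$$
\phi(s)=\min(|s|^{-1/2},|s|^{-3/4})\in L^{3/2}(\mathbb R).
$$
By the inequalities of Hölder and Young,
$$
\big\|w\cdot(\phi*|wg|)\big\|_2\le\|w\|_3\,\big\|\phi*|wg|\big\|_6\le\|w\|_3\|\phi\|_{3/2}\|wg\|_2\lesssim a^{-5/12}\|wg\|_2 .
$$
Together with $|\nabla_x\rho|\le\rho/a$, this gives, for Schwartz functions $v$ and with a constant independent of $a$,
$$
\|[P,\rho]v\|\lesssim a^{-5/12}\|\rho v\|. \tag{6}
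$$
Schwartz functions form a core for $P$, because its symbol is locally bounded. Since $\rho$ is bounded and $P$ is closed, multiplication by $\rho$ preserves $\operatorname{dom}P$, and (6) holds there.

Let $u=R_{\pm1}f$. As $M$ commutes with $\rho$,
$$
(1\pm iT)(\rho u)=\rho f\pm i[P,\rho]Mu .
$$
Hence $\|\rho u\|\lesssim\|\rho f\|+a^{-5/12}\|\rho u\|$. Choose $a$ large and absorb the last term, which is finite. ∎

**Proposition 4.** *There are $N\times N$ matrix functions $\beta_k^\pm$, $k\in\mathbb Z$, such that $\int_Q|\beta_k^\pm|^2\lesssim|Q|$ for all $Q\in\mathcal D_k$, and*
$$
\sum_{k\in\mathbb Z}\|R_{\pm2^k}h-\beta_k^\pm E_kh\|^2\lesssim\|h\|^2\qquad(h\in\mathcal X).
$$

*Proof.* Put $\sigma=|\xi|+|\tau|^{1/2}$. We show that
$$
\|R_{\pm2^k}h-\beta_k^\pm E_kh\|^2\lesssim\int\min\big(2^k\sigma,(2^k\sigma)^{-1}\big)^{1/2}\,|\hat h|^2\,d\xi\,d\tau . \tag{7}
$$
Summing over $k$ then gives the claim. By scaling we may take $k=0$. Write $R=R_{\pm1}$ and $E=E_0$.

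*Definition of $\beta$.* By Lemma 3, $R$ extends by density to $\mathcal H_\rho=\{f:\rho f\in L^2\}$, a space that contains the constants. Each translate of $\rho$ is comparable to $\rho$, so Lemma 3 remains valid on $\mathcal H_\rho$ with the same constant. In particular,
$$
\int_Q|Rf|^2\lesssim\int\rho(z)^2|f(y+z)|^2\,dz\qquad(f\in\mathcal H_\rho,\ y\in Q\in\mathcal D_0). \tag{8}
$$
Define $\beta=\beta_0^\pm$ by $\beta e=Re$ for constant vectors $e$. Then (8) gives $\int_Q|\beta|^2\lesssim1$, and hence $\|\beta Ef\|\lesssim\|Ef\|$.

Now split $h=h_1+h_2$, where $\hat h_1=1_{\{\sigma\le1\}}\hat h$.

*Low frequencies.* On $Q\in\mathcal D_0$, the function $Rh_1-\beta Eh_1$ is the average of $R(h_1-h_1(y))$ over $y\in Q$. Apply Jensen's inequality and (8), and sum over $Q$. This gives
$$
\|Rh_1-\beta Eh_1\|^2\lesssim\int\rho(z)^2\,\|h_1(\cdot+z)-h_1\|^2\,dz\lesssim\int\sigma^{1/2}|\hat h_1|^2 .
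$$
The last step follows from Plancherel's theorem, because
$$
|e^{i(x\cdot\xi+t\tau)}-1|^2\lesssim(|x|^{1/2}+|t|^{1/4})\,\sigma^{1/2}
\quad\text{and}\quad
\int\rho^2\,(|x|^{1/2}+|t|^{1/4})\,dz<\infty .
$$

*High frequencies.* Here we estimate $Rh_2$ and $\beta Eh_2$ separately. The symbol $p$ of $P$ satisfies $|p|\lesssim\sigma$ and $p^3=qp$, where $q=|\xi|^2+i\tau$ and $|q|\simeq\sigma^2$. Therefore $q^{-1}p^2\hat h=\hat h$ for $h\in\operatorname{ran}P$, and by continuity for $h\in\mathcal X$. So $h_2=Pv=TZv$ with $\hat v=q^{-1}p\hat h_2$, and
$$
\|Rh_2\|^2=\|TRZv\|^2\lesssim\|v\|^2\lesssim\int\sigma^{-2}|\hat h_2|^2\le\int\sigma^{-1/2}|\hat h_2|^2 .
$$

Next let $g=Eh_2$. It is constant on unit cubes, so for each coordinate vector $\mathbf e_j$ of $\mathbb R^{n+1}$,
$$
\|g(\cdot+s\mathbf e_j)-g\|^2\le4\min(s,1)\|g\|^2\qquad(s>0).
$$
Integrate against $s^{-1-\alpha}\,ds$, with $\alpha=\frac12$ in the space directions and $\alpha=\frac14$ in the time direction. Since $\int_0^\infty|e^{is\eta}-1|^2s^{-1-\alpha}\,ds=c_\alpha|\eta|^\alpha$ with $c_\alpha>0$, Plancherel's theorem gives
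$$
\int\sigma^{1/2}|\hat g|^2\le\int\Big(\sum_{j=1}^n|\xi_j|^{1/2}+|\tau|^{1/4}\Big)|\hat g|^2\lesssim\|g\|^2 .
$$
Thus $\|g\|^2=\langle h_2,g\rangle\lesssim\|\sigma^{-1/4}\hat h_2\|\,\|g\|$. It follows that $\|\beta Eh_2\|^2\lesssim\|g\|^2\lesssim\int\sigma^{-1/2}|\hat h_2|^2$, which completes the proof of (7). ∎

## 5. Proof of Theorem A

**Lemma 5.** *For every $Q\in\mathcal D_k$ and every unit vector $e\in\mathbb C^N$ there is $b\in\mathcal X\cap\operatorname{dom}T$ with*
$$
(b_Q,e)=1,\qquad\|b\|^2+4^k\|Tb\|^2\lesssim|Q| .
$$

*Proof.* By scaling, let $Q=[0,1)^{n+1}$. Put $h=\Pi(1_Qe)$, so that $(h_Q,e)=\|h\|^2\le1$.

We claim that $h\ne0$. Otherwise $1_Qe\in\ker P^*$. Since $\widehat{1_Q}\neq0$ almost everywhere and $p$ is continuous, this means $p(\xi,\tau)^*e=0$ for all $(\xi,\tau)$. Taking $\xi=0$ gives $e_\perp=e_\theta=0$, and taking $\tau=0$ gives $e_\parallel=0$, a contradiction. By compactness of the unit sphere of $\mathbb C^N$, we have $(h_Q,e)\ge c_0$ for some $c_0=c_0(n,m)>0$.

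Let $u=R_\varepsilon h\in\mathcal X\cap\operatorname{dom}T$, where $\varepsilon>0$. Then $\|u\|+\varepsilon\|Tu\|\lesssim1$ and $h-u=i\varepsilon PMu$. For every $\varphi\in C_c^\infty(\mathbb R^{n+1})$,
$$
|(h_Q-u_Q,e)|\le|\langle h-u,(1_Q-\varphi)e\rangle|+\varepsilon|\langle Mu,P^*(\varphi e)\rangle|\lesssim\|1_Q-\varphi\|+\varepsilon\|\varphi\|_{W^{1,2}} .
$$
Choose first $\varphi$ and then $\varepsilon$, depending only on $n,m,\kappa,\Lambda$, so that the left side is at most $c_0/2$. Then $b=u/(u_Q,e)$ has the required properties. ∎

**The upper bound for $PM$.** Put $\gamma_k=(\beta_k^--\beta_k^+)/(2i)$, and let $\Gamma_Q=(\gamma_k^*\gamma_k)_Q$ for $Q\in\mathcal D_k$. Then
$$
\|\gamma_kE_kf\|^2=\sum_{Q\in\mathcal D_k}|Q|\,(\Gamma_Qf_Q,f_Q),
$$
and Proposition 4 gives
$$
\sum_k\|\Theta_{2^k}h-\gamma_kE_kh\|^2\lesssim\|h\|^2\qquad(h\in\mathcal X). \tag{9}
$$

Given $Q\in\mathcal D_k$ and a unit vector $e$, take $b$ from Lemma 5. Since $\|\Theta_\lambda b\|\lesssim\lambda\|Tb\|$, applying (9) to $b$ yields
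$$
\mathcal E_Q(b|_Q)\le\|b\|^2+\sum_{j\le k}\|\gamma_jE_jb\|^2\lesssim\|b\|^2+\sum_{j\le k}4^j\|Tb\|^2\lesssim|Q| .
$$
So Lemma 1 applies with $K\lesssim1$, and gives $\sum_k\|\gamma_kE_kh\|^2\lesssim\|h\|^2$. Combining this with (9), and with (5) for $\lambda'=-\lambda$, we obtain
$$
\int_0^\infty\|\Theta_\lambda h\|^2\,\frac{d\lambda}\lambda\lesssim\sum_k\|\Theta_{2^k}h\|^2\lesssim\|h\|^2\qquad(h\in\mathcal X). \tag{10}
$$

**The upper bound for $MP$.** We have $(1+i\lambda MP)^{-1}M=MR_\lambda$, and $M$ is an isomorphism from $\mathcal X$ onto $\overline{\operatorname{ran}(MP)}$. Hence (10) gives the upper bound in (2) for $MP$.

**The lower bounds.** Let $\mathsf T\in\{PM,MP\}$ and $\Psi_\lambda=\lambda\mathsf T(1+\lambda^2\mathsf T^2)^{-1}$. Since $\Psi_\lambda$ vanishes on $\ker\mathsf T$, (F1) extends the upper bound to all of $\mathcal H$. By part 3 of Lemma 2, it also holds for $\Psi_\lambda^*$.

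We have $\lambda\partial_\lambda(1+\lambda^2\mathsf T^2)^{-1}=-2\Psi_\lambda^2$. For $h\in\overline{\operatorname{ran}\mathsf T}$, the limits in (F1) therefore give
$$
\|h\|^2=2\int_0^\infty\langle\Psi_\lambda h,\Psi_\lambda^*h\rangle\,\frac{d\lambda}\lambda\lesssim\Big(\int_0^\infty\|\Psi_\lambda h\|^2\,\frac{d\lambda}\lambda\Big)^{1/2}\|h\| .
$$
This proves (2). The other assertions of Theorem A follow from Lemma 2 and (F2). ∎

## 6. Two consequences

### 6.1 The parabolic Kato estimate

Let $A_0(x,t)$ be such that $B=\operatorname{diag}(I_m,A_0)$ satisfies (1). For example, $A_0$ may be any bounded, measurable, uniformly elliptic complex matrix. On
$$
V=\{u\in L^2(\mathbb R^{n+1};\mathbb C^m):\nabla_xu,\ D^{1/2}u\in L^2\},
$$
consider the form $\langle A_0\nabla_xu,\nabla_xv\rangle+\langle HD^{1/2}u,D^{1/2}v\rangle$. It defines the operator $L=\partial_t-\operatorname{div}_xA_0\nabla_x$ with domain $\{u\in V:Lu\in L^2\}$.

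**Corollary B** ([AEN, Theorem 2.6]). *The operator $L$ is maximal accretive, $\operatorname{dom}\sqrt L=V$, and*
$$
\|\sqrt L\,u\|\simeq\|\nabla_xu\|+\|D^{1/2}u\|\qquad(u\in V).
$$

*Proof.* For this $B$, the operator $T$ is off-diagonal with respect to the splitting of $f$ into $f_\perp$ and $(f_\parallel,f_\theta)$. We have $(u,0,0)\in\operatorname{dom}T$ exactly when $u\in V$, and then
$$
T(u,0,0)=-(0,\nabla_xu,HD^{1/2}u).
$$
Applying $T$ again shows that $T^2$ is block diagonal, with first block $L$ including its domain.

Since $1+T^2$ is invertible, so is $1+L$. Also $\operatorname{Re}\langle Lu,u\rangle\ge0$, because $H^*=-H$. Hence $L$ is maximal accretive. The first block of $\sqrt{T^2}$ is $\sqrt L$, so the rest follows from Theorem A and (F2), applied to $(u,0,0)$. ∎

### 6.2 Non-tangential maximal estimates

For $z=(x,t)$ let $\Delta(z,r)=B(x,r)\times(t-r^2,t+r^2)$. For a function $F(\lambda,z)$ on the upper half-space, define
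$$
\mathcal A_rF(z)=\Big(\frac1{r\,|\Delta(z,r)|}\int_r^{2r}\!\int_{\Delta(z,r)}|F|^2\Big)^{1/2},\qquad\widetilde NF=\sup_{r>0}\mathcal A_rF .
$$
Other choices of Whitney regions only change the constants below.

**Corollary C** ([AEN, Theorems 2.12 and 2.13]). *Let $\mathsf T\in\{PM,MP\}$, $h\in\overline{\operatorname{ran}\mathsf T}$ and $F(\lambda)=e^{-\lambda[\mathsf T]}h$. Then $\|\widetilde NF\|\simeq\|h\|$. Moreover, for almost every $z$,*
$$
\lim_{r\to0}\mathcal A_r\big(F-h(z)\big)(z)=0 .
$$

As in [AAH, AEN], we compare the semigroup with a resolvent. Proposition 4 then finishes the proof. A different simplification in the elliptic case is given in [R1].

*Proof.* For $r<\lambda<2r$, the set $\Delta(z,\lambda)$ contains $\Delta(z,r)$ and has comparable measure. So Fubini's theorem gives, for every function $G$ and every $r>0$,
$$
\frac1r\int_r^{2r}\|G(\lambda)\|^2\,d\lambda\le\|\widetilde NG\|^2\lesssim\int_0^\infty\|G(\lambda)\|^2\,\frac{d\lambda}\lambda . \tag{11}
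$$
Taking $G=F$ and letting $r\to0$ proves $\|h\|\le\|\widetilde NF\|$.

For the upper bound, first let $\mathsf T=T$. For $2^k\le\lambda<2^{k+1}$ put $F_0(\lambda)=\beta_k^+E_kh$, so that
$$
F(\lambda)-F_0(\lambda)=(e^{-\lambda[T]}-R_\lambda)h+(R_\lambda-R_{2^k})h+(R_{2^k}h-\beta_k^+E_kh).
$$
Each term has norm $\lesssim\|h\|$ in $L^2(d\lambda/\lambda;\mathcal H)$. This holds for the first by (F2), for the second by (5) and (10), and for the third by Proposition 4. Thus (11) gives $\|\widetilde N(F-F_0)\|\lesssim\|h\|$.

Let $\mathcal M$ be the parabolic Hardy–Littlewood maximal operator. If $2^k\simeq r$, then $\Delta(z,r)$ meets boundedly many cubes $Q\in\mathcal D_k$. Each of them satisfies $|h_Q|\lesssim\mathcal Mh(z)$ and $\int_Q|\beta_k^+|^2\lesssim|Q|$. Hence $\widetilde NF_0\lesssim\mathcal Mh$, and so $\|\widetilde NF\|\lesssim\|h\|$. The bound for $MP$ follows from $e^{-\lambda[MP]}M=Me^{-\lambda[PM]}$.

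For the convergence, put $\Omega h(z)=\limsup_{r\to0}\mathcal A_r(F-h(z))(z)$. The map $\Omega$ is subadditive, and $\Omega h\le\widetilde NF+|h|$ gives $\|\Omega h\|\lesssim\|h\|$. It therefore suffices to prove $\Omega h=0$ on the dense subspace $\operatorname{dom}\mathsf T\cap\overline{\operatorname{ran}\mathsf T}$.

For such $h$ we have $\|F(\lambda)-h\|\lesssim\lambda\|\mathsf Th\|$. Applying (11) to $G(\lambda)=1_{\{\lambda<\varepsilon\}}(F(\lambda)-h)$ gives
$$
\Big\|\limsup_{r\to0}\mathcal A_r(F-h)\Big\|\lesssim\varepsilon\|\mathsf Th\|\qquad\text{for every }\varepsilon>0 .
$$
So this upper limit vanishes almost everywhere. Finally, $\mathcal A_r(h-h(z))(z)\to0$ almost everywhere by Lebesgue differentiation. Hence $\Omega h=0$. ∎
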